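\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\imag}{Im}

\begin{document}
\title[Jet determination at minimal points]{Jet determination of smooth CR maps at minimal points of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nondegenerate CR maps between smooth generic submanifolds are known to be determined by a finite jet at points of finite type. We weaken finite type to minimality. At every minimal point, a generically nondegenerate map is determined by its Taylor series. We then give conditions under which a finite jet suffices. They cover nondegenerate maps on all minimal submanifolds of codimension at most two, although finite determination can fail there for formal maps.
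\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $M\subset\C^N$ and $M'\subset\C^{N'}$ be smooth generic submanifolds of codimensions $d$ and $d'$, and let $H\colon M\to M'$ be a smooth CR map. We consider two questions about the germ of $H$ at a point $p_0$:
\begin{itemize}
\item When is it determined by its Taylor series?
\item When is it determined by a jet of finite order?
\end{itemize}

Lamel \cite[Theorem 2]{L} showed that if $M$ is of finite type at $p_0$ and $H$ is $k_0$-nondegenerate there, then the $(d+1)k_0$-jet of $H$ determines its Taylor series. That the germ itself is determined was shown by means of complete systems: by Ebenfelt \cite{E} and Ebenfelt--Lamel \cite{EL} for hypersurfaces, and by Kim--Zaitsev \cite{KZ} in any codimension. Weaker nondegeneracy conditions are treated in \cite{BMR,LM,J} for formal maps, and in \cite{BDL} by stationary discs. For these and for the real-analytic theory, see the survey \cite{LM2}. All published results on smooth submanifolds that we know of assume finite type.

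Recall that $M$ is \emph{minimal} at $p_0$ if no submanifold of $M$ of lower dimension passes through $p_0$ and has tangent spaces containing $T^cM$. For real-analytic $M$ this is the same as finite type. For smooth $M$ it is weaker, and it cannot be read off from Taylor series. Our aim is to use it in place of finite type.

Let $L_1,\dots,L_n$, $n=N-d$, be a local basis of CR vector fields on $M$, and let $\rho'=(\rho'_1,\dots,\rho'_{d'})$ be a real defining function of $M'$. Consider the matrix with rows
\begin{equation}\label{rows}
L^\alpha\rho'_{j,Z'}(H,\bar H),\qquad |\alpha|\le k,\quad 1\le j\le d'.
\end{equation}
Following \cite{L}, $H$ is \emph{$k_0$-nondegenerate} at $p_0$ if $k_0$ is the least $k$ for which this matrix has rank $N'$ at $p_0$. We call $H$ \emph{generically nondegenerate} at $p_0$ if, for some $k$, some $N'\times N'$ minor is not flat at $p_0$. Here \emph{flat} means vanishing to infinite order. Throughout, maps are germs at $p_0$, smooth means $C^\infty$, and $n,d\ge1$.

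\begin{thm}\label{T:uc}
Let $M$ be minimal at $p_0$, and let $H,H'\colon M\to M'$ be smooth CR maps with the same Taylor series at $p_0$. If $H$ is generically nondegenerate at $p_0$, then $H=H'$.
\end{thm}

Write $\fg(p_0)\subset\C T_{p_0}M$ for the span at $p_0$ of the $L_i$, the $\bar L_i$ and all their iterated commutators. Finite type means that $\fg(p_0)=\C T_{p_0}M$.

\begin{thm}\label{T:hyp}
There is an integer $\ell=\ell(N,N',k_0)$ with the following property. Let $M$ be minimal at $p_0$, and let $\fg(p_0)$ have codimension at most one in $\C T_{p_0}M$. If $H,H'\colon M\to M'$ are smooth CR maps, $H$ is $k_0$-nondegenerate at $p_0$, and $j^\ell_{p_0}H=j^\ell_{p_0}H'$, then $H=H'$.
\end{thm}

\begin{cor}\label{C:two}
If $d\le2$, then Theorem~\ref{T:hyp} holds with no assumption on $\fg(p_0)$.
\end{cor}

These statements have no formal counterpart.

\begin{ex}
Let $M\subset\C^3$ be given by $\imag w_1=|z|^2$, $\imag w_2=e^{-1/|z|^2}$. It is of infinite type at $0$. It is of finite type wherever $z\neq0$ is small, so it is minimal at $0$. The identity map is $1$-nondegenerate. The maps $(z,w_1,w_2+w_2^j)$, $j\ge 2$, are formal automorphisms of $M$, so no finite jet determines formal maps. Nevertheless, by Corollary~\ref{C:two}, germs of smooth CR automorphisms are determined by a finite jet at $0$.
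\end{ex}

In the next theorem $\fg(p_0)$ may have any codimension, and the order is allowed to depend on $H$.

\begin{thm}\label{T:nonflat}
Let $M$ be minimal at $p_0$. Assume that among the $L_i$, the $\bar L_i$ and their iterated commutators there are $2n+d$ vector fields whose determinant is not flat at $p_0$. If $H\colon M\to M'$ is a smooth CR map which is generically nondegenerate at $p_0$, then there is an $\ell$ such that every smooth CR map $H'\colon M\to M'$ with $j^\ell_{p_0}H'=j^\ell_{p_0}H$ equals $H$.
\end{thm}

Our last result concerns degenerate maps. Recall from \cite{L} that $H$ is of \emph{constant degeneracy} at $p_0$ if the span of the rows \eqref{rows}, taken over all $k$, has constant dimension near $p_0$.

\begin{thm}\label{T:psc}
Let $M$ be minimal at $p_0$ and let $M'$ be a strictly pseudoconvex hypersurface. Two smooth CR maps $M\to M'$ which are of constant degeneracy at $p_0$ and have the same Taylor series there coincide.
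\end{thm}

Minimality cannot simply be omitted: if $M=M_0\times\R$, with $M_0$ a sphere, then every diffeomorphism of $\R$ gives a $1$-nondegenerate automorphism. Nor can the hypotheses on the maps in Theorems~\ref{T:uc} and~\ref{T:psc} be omitted.

\begin{ex}
Put $\varphi(Z)=\exp(-(1-Z_1)^{-1/2})$ for $\operatorname{Re}Z_1\le1$, and extend $\varphi$ smoothly. It is flat at $p_0=(1,0,\dots,0)$. Near $p_0$, the equation $|Z|^2+|\varphi|^2=1$ defines a smooth strictly pseudoconvex hypersurface $M$ contained in the closed unit ball. The CR maps $(Z,e^{i\theta}\varphi)$, $0\le\theta<2\pi$, send $M$ into the unit sphere of $\C^{N+1}$. They are distinct, and they have the same Taylor series at $p_0$.
\end{ex}

One would like to know that a finite jet suffices for nondegenerate maps at \emph{every} minimal point. We do not prove this. The case left open is that in which $d\ge3$, $\fg(p_0)$ has codimension at least two, and all the determinants in Theorem~\ref{T:nonflat} are flat. There we only obtain Theorem~\ref{T:uc}.

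Section~\ref{S:prelim} contains the algebraic tools. Theorem~\ref{T:uc} is proved in Section~\ref{S:uc}, Theorem~\ref{T:hyp} and Corollary~\ref{C:two} in Section~\ref{S:hyp}, and Theorems~\ref{T:nonflat} and~\ref{T:psc} in Sections~\ref{S:nonflat} and~\ref{S:psc}.

\section{Commutators and the basic identity}\label{S:prelim}

\subsection{Some definitions}
We take $p_0=0$ and choose the $L_i$ to commute. Functions are smooth germs on $M$ at $0$, and $\ord$ is the order of vanishing at $0$. A \emph{word} $W$, of length $|W|\ge0$, is a product of the letters $L_i,\bar L_i$. It is \emph{pure} if it contains only $L$'s or only $\bar L$'s. The letters count as commutators of length one. Let $\cG$ be the $C^\infty$-module generated by all commutators, and let
\[
\cP=\{g\colon Wg(0)=0\text{ for every word }W\}.
\]
This ideal is stable under $\cG$ and under conjugation.

Choose real vector fields $Y_1,\dots,Y_q$ forming a basis of $\fg(0)$ at $0$, each a real or imaginary part of a commutator. We take $Y_1,\dots,Y_{2n}$ to be the real and imaginary parts of the $L_i$. Complete them to a real frame by fields $T_j$, and write a vector field as $B=\sum c_iY_i+\sum\kappa_j(B)T_j$. Let $\cK$ be the ideal generated by the $\kappa_j(B)$ with $B\in\cG$. For $B,B'\in\cG$, taking the $T_j$-component of $[B',B]$ shows that $B'\kappa_j(B)\in\cK$. Thus $\cK$ is stable under $\cG$. Its elements vanish at $0$, so $\cK\subset\cP$.

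\subsection{Reduction of long words}
The following lemma rests on a known fact about locally finite actions; compare \cite{F}.

\begin{lem}\label{L:words}
There is an integer $R=R(n,k,h)$ with the following property. In the free associative algebra on the $2n$ letters, every word of length $l\ge R$ is a linear combination of expressions of length $l$ of the forms
\[
W_1W_2\quad(W_2\text{ pure},\ |W_2|=k+1),\qquad
W_1BW_2\quad(B\text{ a commutator of length }h+1).
\]
\end{lem}

\begin{proof}
The quotient by all such expressions is a graded cyclic module $V$ over the free nilpotent Lie algebra $\mathfrak n$ of step $h$. It suffices to show that $\dim V<\infty$. A letter $x$ acts locally nilpotently on $V$, because $\operatorname{ad}x$ is locally nilpotent on the enveloping algebra and $x^{k+1}$ kills the generator. If $y\in\mathfrak n$ acts locally nilpotently, so does $e^{t\operatorname{ad}x}y$, which acts as $e^{tx}ye^{-tx}$. Hence the span of such $y$ is stable under every $\operatorname{ad}x$. It contains the letters, so it is $\mathfrak n$. Choose a basis $y_1,\dots,y_p$ of $\mathfrak n$ consisting of such elements. By the Poincar\'e--Birkhoff--Witt theorem, $V=\C[y_1]\cdots\C[y_p]\cdot1$, which is finite dimensional.
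\end{proof}

Induction on the length gives the following consequence.

\begin{cor}\label{C:words}
Let the letters act as derivations of a field $\K\supset\C$, and on a $\K$-vector space as operators obeying the Leibniz rule. Suppose that commutators of length $h+1$ are $\K$-linear combinations of shorter ones. Suppose also that pure words of length $k+1$ send the vectors $f_1,\dots,f_{d'}$ into the span of the $Wf_i$ with $|W|\le k$. Then the span of all $Wf_i$ is spanned by those with $|W|<R(n,k,h)$.
\end{cor}

\subsection{The basic identity}
We use a linear form of the basic identity of \cite{L}. For two smooth CR maps $H,H'\colon M\to M'$ with $H(0)=H'(0)$ put
\[
X=H'-H,\qquad a^0=\rho'_{Z'}(H),\qquad a=\int_0^1\rho'_{Z'}(H+tX)\,dt,\qquad f=iaX.
\]
Then $0=\rho'(H')-\rho'(H)=aX+\bar a\bar X$, so $f=(f_1,\dots,f_{d'})$ is real.

\begin{prop}\label{P:basic}
Suppose that an $N'\times N'$ minor of \eqref{rows} has finite order $\nu$, and that $\ord X>k+\nu$. Let $D$ be the same minor formed with $a$ in place of $a^0$. Then $\ord D=\nu$, and
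\begin{align}
DX&=\sum_{|\alpha|\le k}P_\alpha L^\alpha\bar X=\sum_{|\alpha|\le k}P'_\alpha L^\alpha f,\label{basic}\\
D\,L^\beta f&=\sum_{|\alpha|\le k}C_{\beta\alpha}L^\alpha f,\qquad|\beta|=k+1,\label{closure}
\end{align}
with smooth matrices $P_\alpha,P'_\alpha,C_{\beta\alpha}$. The entries of $C_{\beta\alpha}$ are fixed polynomials in derivatives of $a$.
\end{prop}

\begin{proof}
We have $\ord(a-a^0)\ge\ord X$, whence $\ord D=\nu$. Since $X$ is CR,
\begin{equation}\label{La}
(L^\alpha a)X=-L^\alpha(\bar a\bar X)=-iL^\alpha f .
\end{equation}
Cramer's rule gives \eqref{basic}. Inserting \eqref{basic} into \eqref{La} for $\alpha=\beta$ gives \eqref{closure}.
\end{proof}

As $f$ is real, conjugating \eqref{closure} gives the same kind of relation for $\bar L^\beta f$. The next lemma is an ideal-theoretic form of the iteration along Segre sets used in \cite{BER,L}.

\begin{lem}\label{L:segre}
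If $\nu=0$ and $k<m=\ord X<\infty$, then all derivatives of $X$ of order less than $m-(d+1)k$ belong to $\cP$.
\end{lem}

\begin{proof}
In formal normal coordinates (\cite[\S2.1.2]{L}), the ring of Taylor series on $M$ is $\C[[z,w,\chi]]=\C[[z,\chi,\tau]]$. Here $w=Q(z,\chi,\tau)$ and $Q(0,\chi,\tau)=\tau\in\C^d$. The CR fields are spanned by the $\partial_{\chi_i}$ in the first system, and their conjugates by the $\partial_{z_i}$ in the second.

For a prime ideal $\fq$, let $\fq^L$ be the largest ideal in $\fq$ which is stable under the $L_i$. It is prime, being the kernel of the homomorphism $g\mapsto\sum_\alpha(\partial_\chi^\alpha g\bmod\fq)\,t^\alpha/\alpha!$ into a domain. Define $\fq^{\bar L}$ likewise. Put
\[
\fq_0=(z,w)=(z,\tau),\quad \fq_1=\fq_0^{\bar L}=(\tau),\quad\fq_2=\fq_1^{L},\quad\fq_3=\fq_2^{\bar L},\ \dots
\]
This descending chain is constant as soon as two consecutive terms agree, and $\fq_1$ has height $d$. So $\fq_{d+1}$ is stable under all letters.

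Let $I_j$ be the ideal generated by the derivatives of $X$ of order at most $j$. It is $L$-stable, since $X$ is a series in $(z,w)$. By \eqref{basic}, $I_j\subset\bar I_{j+k}$ and $\bar I_j\subset I_{j+k}$. From $I_{m-1}\subset\fq_0$ we obtain in turn $\bar I_{m-1-k}\subset\fq_1$, $I_{m-1-2k}\subset\fq_2$, and so on. Hence $I_{m-1-(d+1)k}$ or its conjugate lies in $\fq_{d+1}$, which proves the lemma.
\end{proof}

\section{Unique continuation at minimal points}\label{S:uc}

Theorem~\ref{T:uc} follows from Proposition~\ref{P:basic} and the next result. Almost analytic extension is a standard substitute for reflection in the smooth category (see \cite{L2}), and unique continuation for maps into totally real submanifolds goes back to \cite{ABR}. The difficulty here is that the identity loses derivatives. We absorb the loss by a weight whose exponent varies within a family of curves.

\begin{prop}\label{P:uc}
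Let $M$ be minimal at $0$, and let $X$ be a flat vector-valued CR function with $DX=\sum_{|\alpha|\le k}P_\alpha L^\alpha\bar X$. If $D$ and the $P_\alpha$ are smooth and $D$ is not flat, then $X=0$ near $0$.
\end{prop}

\begin{proof}
Let $\rho$ be a defining function of $M$. By Tumanov's theorem (\cite{T}; see \cite[Chapters VII and VIII]{BER}), $X$ extends holomorphically to a connected wedge $\Omega=\{Z\in O\colon\rho(Z)\in\Gamma\}$. Here $O$ is a neighbourhood of $0$ and $\Gamma\subset\R^d$ is an open convex cone. Each holomorphic derivative $\partial^\beta X$ is bounded and continuous up to the edge. Since $M$ is generic, these derivatives all vanish at $0$, and on $M$ we have
\begin{equation}\label{refl}
DX=\sum_{|\beta|\le k}E_\beta\,\overline{\partial^\beta X}
\end{equation}
with smooth $E_\beta$.

\emph{Step 1: a family of curves.} Parametrize $M$ by $\Phi\colon(\R^{2n+d},0)\to(M,0)$. Extend $\Phi$, $D\circ\Phi$ and $E_\beta\circ\Phi$ almost analytically to $\C^{2n+d}$, and call the extensions $\Phi,D,E_\beta$. The map $d\Phi(0)$ is complex linear and surjective. Choose $v_0\in\R^{2n+d}$ such that $d\rho(0)(i\,d\Phi(0)v_0)\in\Gamma$ and the lowest order term of $D$ is nonzero at $v_0$. For real $\lambda=(v,v')$ within a small distance $2\eta_0$ of $\lambda_0=(v_0,0)$, put
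\[
\zeta_\lambda(t)=tv+t^2v',\qquad\gamma_\lambda=\Phi\circ\zeta_\lambda .
\]
For small $|t|$, uniformly in $\lambda$, we have $|D(\zeta_\lambda(t))|\ge c|t|^{\ord D}$. Also $\gamma_\lambda(t)\in\Omega$ when $\imag t>0$, because $\rho\circ\gamma_\lambda$ vanishes for real $t$. Integration along rays gives $\partial^\beta X(\gamma_\lambda(t))=O(|t|^j)$ for all $\beta$ and $j$, for $\imag t\ge0$.

The real-linear map $(v,v')\mapsto tv+t^2v'$ has an inverse of norm at most $C/(|t|\imag t)$, and $\Phi$ is a submersion. Hence, for $|\lambda-\lambda_0|\le\eta_0$ and $\eta\le\eta_0$,
\begin{equation}\label{cover}
\{\gamma_{\lambda'}(t)\colon|\lambda'-\lambda|\le\eta\}\ \supset\ \{Z\colon|Z-\gamma_\lambda(t)|\le c\,\eta\,|t|\imag t\}.
\end{equation}

Define $u_\lambda(t)=X(\gamma_\lambda(t))$ for $\imag t\ge0$, and
\[
u_\lambda(t)=D(\zeta_\lambda(t))^{-1}\sum_\beta E_\beta(\zeta_\lambda(t))\,\overline{\partial^\beta X(\gamma_\lambda(\bar t))}\qquad\text{for }\imag t<0 .
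\]
By \eqref{refl}, $u_\lambda$ is continuous. It is $O(|t|^j)$ for every $j$, and it is bounded by a constant $C_0$ independent of $\lambda$. Let $t^+$ be whichever of $t,\bar t$ lies in the upper half plane. Almost analyticity gives, off the real axis and for every $j$,
\begin{equation}\label{dbar}
|\partial_{\bar t}u_\lambda(t)|\le C_j|\imag t|^j\sum_{|\beta|\le k+1}|\partial^\beta X(\gamma_\lambda(t^+))| .
\end{equation}

\emph{Step 2: a weighted estimate.} Let $r>0$ be small; the constants below do not depend on it. Put $\sigma=r^{-3}$ and $\psi(\lambda)=\max(0,\eta_0-|\lambda-\lambda_0|)$. Let
\[
\Lambda=\sup\ |X(\gamma_\lambda(t))|\,(r/|t|)^{\sigma\psi(\lambda)},
\]
taken over $|\lambda-\lambda_0|\le2\eta_0$, $0<|t|\le r$ and $\imag t\ge0$. By flatness, $\Lambda<\infty$. The parameters with $\psi(\lambda)=0$ contribute at most $C_0$.

Suppose that $\psi(\lambda)>0$ and $\imag t>0$, and use \eqref{cover} with $\eta=|t|/\sigma$. Since $\psi$ is $1$-Lipschitz and $(r/|t|)^{|t|}\le2$, we get $|X|\le2\Lambda(|t|/r)^{\sigma\psi(\lambda)}$ on the ball of radius $c(r\imag t)^3$ about $\gamma_\lambda(t)$. Cauchy's estimates and \eqref{dbar} with $j=6(k+1)+1$ now give
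\[
|\partial_{\bar t}u_\lambda(t)|\le C\Lambda\,|t|\,(|t|/r)^{\sigma\psi(\lambda)},\qquad|t|\le r,\ t\notin\R .
\]
The function $g(t)=u_\lambda(t)(r/t)^{\lceil\sigma\psi(\lambda)\rceil}$ is continuous on $|t|\le r$. It satisfies $|g|\le C_0$ on the boundary circle, and $|\partial_{\bar t}g|\le C\Lambda r$ off the real axis. By continuity of $g$, the last bound also holds in the sense of distributions on the whole disc. Subtracting the Cauchy transform of $\partial_{\bar t}g$ and using the maximum principle, we find $|g|\le C_0+C\Lambda r^2$.

Therefore $\Lambda\le C_0+C\Lambda r^2$, and so $\Lambda\le2C_0$ for small $r$. Taking $r=2|t|$ yields
\begin{equation}\label{decay}
|X(\gamma_\lambda(t))|\le2C_0\exp(-c|t|^{-3}),\qquad|\lambda-\lambda_0|\le\eta_0/2,\quad\imag t\ge0 .
\end{equation}

\emph{Step 3: conclusion.} Let $|\lambda-\lambda_0|<\eta_0/4$. The Taylor polynomial $\pi_\lambda$ of degree two of $\gamma_\lambda$ is holomorphic in $t$, and differs from $\gamma_\lambda$ by $O(|t|^3)$. Restrict small $t$ to the sector $|\arg t-\pi/2|<\pi/4$. By \eqref{cover}, $\pi_\lambda(t)=\gamma_{\lambda'}(t)$ for some $\lambda'$ with $|\lambda'-\lambda|\le\eta_0/4$. So the holomorphic function $X\circ\pi_\lambda$ satisfies the bound \eqref{decay} in a sector of opening $\pi/2>\pi/3$. By the Phragm\'en--Lindel\"of theorem it vanishes identically.

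For a fixed small $t$ in the sector, the differential of $\lambda\mapsto\pi_\lambda(t)/t$ has the form $(\dot v,\dot v')\mapsto d\Phi(0)(\dot v+t\dot v')+O(|t|)\dot v$, and so it is surjective. Thus $X$ vanishes on an open subset of $\Omega$, hence on $\Omega$ and on its edge.
\end{proof}

\section{Finite determination when the commutators span a hyperplane}\label{S:hyp}

Let $H$ be $k$-nondegenerate, so that $D$ is a unit in Proposition~\ref{P:basic}. Let $\mu_0$ be $d'$ times the number of words of length less than $R(n,k,2n+d+1)$. We prove Theorem~\ref{T:hyp} with
\[
\ell=(d+1)k+\mu_0,
\]
which is bounded in terms of $N,N',k$. If $X$ is flat, Theorem~\ref{T:uc} applies. So assume that $\ell<m=\ord X<\infty$. Then $M$ is not of finite type, since otherwise $X\in\cP$ (Lemma~\ref{L:segre}) would be flat. Hence $q=2n+d-1$. \emph{We shall show that $M$ is not minimal at $0$.}

The idea is to rescale the missing direction by the size of the flat obstruction to integrability. In the limit, $f$ becomes a polynomial of high degree whose derivatives span a space of small dimension, and this forces the obstruction to vanish.

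\subsection{An almost invariant hypersurface}
Choose coordinates $(y,u)\in\R^q\times\R$ on $M$ in which $(y,0)=\exp(\sum y_iY_i)(0)$. Put $S=\{u=0\}$, $S_r=S\cap\{|y|\le r\}$ and $T=T_1=\partial_u$, and write $\kappa(B)=\kappa_1(B)$. Note that $\kappa T\in\cG$ for every $\kappa\in\cK$. Differentiation along rays shows that the elements of $\cP$ have flat restrictions to $S$.

\begin{lem}\label{L:radial}
On $S_r$ we have $|Y_iu|\le C\kappa^*$, where $\kappa^*=\max_{j,l}\sup_{S_r}|\kappa([Y_j,Y_l])|$.
\end{lem}

\begin{proof}
Fix $y$ with $|y|\le r$, and let $\phi_t$ be the flow of $\sum y_jY_j$. The vectors $\eta_i(t)=(d\phi_t)^{-1}Y_i(\phi_t(0))\in T_0M$, $0\le t\le1$, satisfy $\eta_i'=\sum_lc_{il}\eta_l+O(\kappa^*)$ with bounded $c_{il}$. Since $du(\eta_i(0))=0$, Gronwall's inequality gives $du(\eta_i(t))=O(\kappa^*)$. The tangent space of $S$ at $(y,0)$ is spanned by the images under $d\phi_1$ of the vectors $\int_0^1\eta_i\,dt$. These vectors are close to the basis $Y_i(0)$ of $T_0S$, and they lie within $O(\kappa^*)$ of $T_0S$. Hence the bounded form $du\circ d\phi_1$, which annihilates them, is $O(\kappa^*)$ on $T_0S$. Evaluating this form on $\eta_i(1)$ proves the lemma.
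\end{proof}

By \eqref{basic}, $f$ is not flat. So there is a least $\mu$ such that some component of $T^\mu f$ is not in $\cP$. By Lemma~\ref{L:segre}, $\mu>\mu_0$. Let $W_0$ be a shortest word with $W_0T^\mu f(0)\neq0$, say $W_0T^\mu f_1(0)\ne0$, and put $g=W_0f_1$.

Let $\cM_j^l$ be the $C^\infty$-module generated by the $WT^jf_i$ with $|W|\le l$. Put $\cM_j=\bigcup_l\cM_j^l$ and $\cM_{<j}=\sum_{j'<j}\cM_{j'}$. Let $h$ bound the lengths of the commutators used to define the $Y_i$. The bracket of $T$ with a letter is a combination of $T$ and the $Y_i$. By induction, for $\xi=f_i$,
\begin{equation}\label{comm}
TWT^j\xi\in\cM_{j+1}^{|W|}+\cM_j^{|W|+h-1},\qquad
T^jW\xi-WT^j\xi\in\cM_j^{|W|-1}+\cM_{<j}.
\end{equation}
In particular $T^\mu g(0)\neq0$. We claim that, with $R=R(n,k,h)$,
\begin{equation}\label{reduce}
\cM_j\subset\cM_j^{R-1}+\cK\cM_{j+1}+\cM_{<j}.
\end{equation}

To see this, apply Lemma~\ref{L:words} to a word of length $l\ge R$. If $W_2$ is pure of length $k+1$, then \eqref{closure}, its conjugate and \eqref{comm} give $W_2T^jf_i\in\cM_j^k+\cM_{<j}$. So $W_1W_2T^jf_i\in\cM_j^{l-1}+\cM_{<j}$. If $B$ is a commutator of length $h+1$, write $B=\sum c_iY_i+\kappa(B)T$. Then \eqref{comm} and the stability of $\cK$ give $W_1BW_2T^jf_i\in\cM_j^{l-1}+\cK\cM_{j+1}$. Induction on $l$ proves \eqref{reduce}.

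\subsection{Rescaling}
Fix $R'>\max(R,|W_0|)$, and let $\cW_0$ be the set of words of length less than $R'+h$. Given a finite set of words $\cW_j$, $j<\mu$, fix a decomposition \eqref{reduce} of each $WT^jf_i$ with $W\in\cW_j$. Let $\cW_{j+1}$ consist of $\cW_0$ and the words occurring in the middle terms of these decompositions. Let $\Sigma\subset\cK$ be the finite set consisting of the $\kappa([Y_i,Y_l])$ and all the factors from $\cK$ in these middle terms. Define $\delta=\delta(r)$ as the largest of the numbers
\begin{equation}\label{delta}
\sup_{S_r}|\kappa|\quad(\kappa\in\Sigma),\qquad
\sup_{S_r}|WT^jf_i|^{1/(\mu-j)}\quad(j<\mu,\ |W|<R').
\end{equation}
All the functions involved are in $\cP$, so $\delta=O(r^A)$ for every $A$.

If $\delta(r)=0$ for some $r>0$, then by Lemma~\ref{L:radial} the $Y_i$ are tangent to $S$ near $0$, and $M$ is not minimal. So assume that $\delta(r)>0$ for all $r>0$. We shall reach a contradiction by showing that each number in \eqref{delta} is $o(\delta)$ as $r\to0$.

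We use a ring of asymptotic families, in the spirit of Colombeau's algebras. Let $\mathcal A$ be the ring of families $b_r\in C^\infty(S_r)$, defined for small $r$, all of whose derivatives are $O(\delta^{-\varepsilon})$ for every $\varepsilon>0$. Let $\mathcal N\subset\mathcal A$ be the ideal of families which are $O(\delta^c)$ for some $c>0$. On $S_r$ we have the interpolation inequality
\[
\|\nabla^lb\|\le C\big(r^{-l}\|b\|+\|b\|^{1-l/l'}\|\nabla^{l'}b\|^{l/l'}\big),\qquad l<l',
\]
in supremum norms. Since $\delta$ is flat in $r$, it has two consequences. First, if a fixed smooth function $b$ is $O(\delta^j)$ on $S_r$, then $\delta^{-j}b\in\mathcal A$. Second, $\mathcal N$ is stable under the $\partial_{y_i}$. Clearly $\mathcal N$ is a radical ideal.

For a function $b$, let $b^\delta$ be the Taylor series of $b(y,\delta s)$ in $s$. By \eqref{delta},
\[
\delta^{j-\mu}(T^jf_i)^\delta\in\mathcal A[[s]],\qquad j\le\mu .
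\]
The substitution $u=\delta s$ turns a vector field $B=\sum c_i\partial_{y_i}+c\,\partial_u$ into $B^\delta=\sum c_i^\delta\partial_{y_i}+\delta^{-1}c^\delta\partial_s$, and $(Bb)^\delta=B^\delta b^\delta$. By Lemma~\ref{L:radial}, the coefficients of $B^\delta$ lie in $\mathcal A[[s]]$ when $B$ is a letter, and therefore for all $B\in\cG$. It follows that $WT^jf_i=O(\delta^{\mu-j-1/2})$ on $S_r$ for every word $W$ and every $j\le\mu$. In particular, each element of $\cM_{<j}$ is $O(\delta^{\mu-j+1/2})$ on $S_r$.

Now \eqref{reduce} and downward induction on $j$, starting with the trivial case $j=\mu$, give $WT^jf_i=O(\delta^{\mu-j})$ on $S_r$ for $W\in\cW_j$. The derivative along the ray $t\mapsto(ty,0)$ is $\sum y_lY_l$, and $WT^jf_i(0)=0$ for $j<\mu$. Integrating, we gain a factor $r$:
\begin{equation}\label{gain}
WT^jf_i=O(r\delta^{\mu-j})\quad\text{on }S_r,\qquad j<\mu,\ |W|<R'.
\end{equation}
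So the numbers of the second kind in \eqref{delta} are $o(\delta)$.

Put $G_j=\delta^{j-\mu}T^jg|_{S_r}/j!$. By \eqref{gain} and \eqref{comm},
\begin{equation}\label{G}
G_j=O(r)\quad(j<\mu),\qquad 0<c\le|G_\mu|\le C .
\end{equation}

\subsection{The limiting system}
Fix $\kappa\in\Sigma$, and put $b_0=\delta^{-1}\kappa|_{S_r}$ and $b_1=T\kappa|_{S_r}$. Both are bounded elements of $\mathcal A$. Let $G(s)=\sum_{j\le\mu}G_js^j$, and for $0\le j<\mu$ let
\[
\Pi_j=b_1^{\mu-j}G^{(j)}(-b_0/b_1)=\sum_{i=j}^\mu\frac{i!}{(i-j)!}\,G_i\,(-b_0)^{i-j}b_1^{\mu-i}.
\]

\begin{lem}\label{L:pi}
The product $\Pi_0\cdots\Pi_{\mu-1}$ belongs to $\mathcal N$.
\end{lem}

\begin{proof}
The ring $\mathcal B=\mathcal A/\mathcal N$ is reduced, so it suffices to show that the product lies in each minimal prime $\mathfrak p$ of $\mathcal B$. The largest ideal in $\mathfrak p$ stable under the $\partial_{y_i}$ is prime, as in the proof of Lemma~\ref{L:segre}, so it equals $\mathfrak p$. Thus the fraction field $\K$ of $\mathcal B/\mathfrak p$ carries the commuting derivations $\partial_{y_i}$.

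Over $\K$, the series $\delta^{-\mu}f_i^\delta$ become polynomials $F_i\in\K[s]$. The series $\delta^{-\mu}g^\delta$ becomes $G=W_0F_1$, which has degree exactly $\mu$ by \eqref{G}. The fields $B^\delta$, $B\in\cG$, become elements of the $\K$-span of
\[
\partial_{y_1},\dots,\partial_{y_q},\quad\partial_s,\quad s\partial_s ,
\]
a space of dimension $q+2=2n+d+1$. The spans of the commutators of length at most $l$ increase with $l$, and they are constant once two consecutive ones agree. Hence commutators of length $q+3$ are $\K$-linear combinations of shorter ones.

The $F_i$ inherit \eqref{closure} and its conjugate. By Corollary~\ref{C:words}, the span $V\subset\K[s]$ of all $WF_i$ has dimension at most $\mu_0$. It contains $G$. Since $\kappa T\in\cG$, it is stable under the image of $\kappa T$, which is the $\K$-linear operator $J=(b_0+b_1s)\partial_s$.

Suppose that no $\Pi_j$ vanishes in $\K$. If $b_1=0$, then $b_0\neq0$, and $G,JG,\dots,J^\mu G$ have distinct degrees. If $b_1\neq0$, then the powers $(s+b_0/b_1)^j$, $0\le j\le\mu$, are eigenvectors of $J$ with distinct eigenvalues $jb_1$, and each of them occurs in $G$ with a nonzero coefficient. In both cases $\dim V\ge\mu+1>\mu_0$, a contradiction.
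\end{proof}

By \eqref{G}, $\Pi_j=\frac{\mu!}{(\mu-j)!}G_\mu(-b_0)^{\mu-j}+O(r)$. Lemma~\ref{L:pi} therefore gives
\[
|b_0|^{\mu(\mu+1)/2}\le C(r+\delta^c)\qquad\text{on }S_r ,
\]
that is, $\sup_{S_r}|\kappa|=o(\delta)$. Together with \eqref{gain}, this contradicts the definition of $\delta$. Theorem~\ref{T:hyp} is proved.

\subsection{Proof of Corollary~\ref{C:two}}
The only case not covered by Theorem~\ref{T:hyp} is $\fg(0)=\C T^c_0M$. We show that $H$ is then $0$-nondegenerate. Since $H$ is CR and $\rho'(H)=0$, the vector $a^0\,BH$ vanishes when $B$ is a letter. So its entries lie in $\cK$ for all $B\in\cG$. For any matrix $b$ we have
\[
(L_ib)\,BH=L_i(b\,BH)-b\,[L_i,B]H .
\]
By induction, $(L^\alpha a^0)\,BH$ has entries in $\cK$ for all $\alpha$ and all $B\in\cG$. By nondegeneracy, so does $BH$. In particular $L_i\bar H$, and hence $L_ia^0$, has entries in $\cK$. Therefore $L^\alpha a^0(0)=0$ for $\alpha\ne0$, and $k_0=0$.

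Now \eqref{basic} reads $X=P\bar X$ with $P$ smooth. Hence $L_iX=0$ and $\bar L_iX=(\bar L_iP)\bar X$. As $X(0)=0$, Gronwall's inequality shows that $X$ vanishes along all piecewise smooth curves from $0$ which are tangent to $T^cM$. By Sussmann's theorem \cite{S}, the endpoints of such curves form an immersed submanifold whose tangent spaces contain $T^cM$. By minimality it is a neighbourhood of $0$. \qed

\section{Finite determination when a determinant is not flat}\label{S:nonflat}

We prove Theorem~\ref{T:nonflat}. By Theorem~\ref{T:uc}, it is enough to bound the finite values of $m=\ord X$ independently of $H'$. This is a formal problem, which we treat by a singular complete system, as was done for hypersurfaces in \cite{ELZ}. We may assume that $m$ is large. Constants $C$ will not depend on $H'$.

Let $x$ be coordinates on $M$, and let $\K$ be the fraction field of $\C[[x]]$. By hypothesis, the commutators of length at most some $h$ span the $\partial_{x_i}$ over $\K$. By \eqref{closure} and Corollary~\ref{C:words}, the vector $\mathbf f$ of the Taylor series of the $Wf_i$, $|W|<R(n,k,h)$, satisfies a system $\partial_{x_i}\mathbf f=A_i\mathbf f$. The reduction is the same for all $H'$. So the entries of $A_i$ are fixed polynomials over $\K$ in $1/D$, $1/\bar D$ and finitely many derivatives of $a$ and $\bar a$. Let $A_i^0$ be given by the same polynomials with $a^0$ in place of $a$. Then $\ord(A_i-A_i^0)\ge m-C$. Moreover $\ord\mathbf f\ge m-C$, and $\mathbf f\neq0$ by \eqref{basic}.

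Substitute $x=tv$, where $v$ is a vector of indeterminates. This embeds $\K$ in $\C(v)((t))$ and preserves orders. With $\theta=t\,d/dt$ we obtain a system $\theta\mathbf f=A\mathbf f$, of size $p$ say, and a matrix $A^0$ independent of $H'$ with $\ord(A-A^0)\ge m-C$.

By the cyclic vector theorem \cite{K}, there is a row $e_0^0$ such that the rows defined by $e^0_{j+1}=\theta e^0_j+e^0_jA^0$ give a basis $e_0^0,\dots,e^0_{p-1}$. Write $e_p^0=\sum_{j<p}c_j^0e_j^0$. Define $e_j$ by the same recursion with $A$, starting from $e_0=e_0^0$. For large $m$, the rows $e_0,\dots,e_{p-1}$ are again a basis, and $e_p=\sum_{j<p}c_je_j$ with $\ord(c_j-c_j^0)\ge m-C>0$.

The series $\xi=e_0\mathbf f$ satisfies $\theta^j\xi=e_j\mathbf f$. Hence $\xi\ne0$ and $\theta^p\xi=\sum_{j<p} c_j\theta^j\xi$. Comparing lowest order terms, we see that $\ord\xi$ is a root of the coefficient of the lowest power of $t$ in $\lambda^p-\sum_{j<p} c_j^0\lambda^j$. This coefficient is a nonzero polynomial in $\lambda$ which does not depend on $H'$. Since $\ord\xi\ge m-C$, the order $m$ is bounded. \qed

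\section{Strictly pseudoconvex targets}\label{S:psc}

We prove Theorem~\ref{T:psc}. As in \cite{L,EL}, the missing equations come from the fact that the annihilator of the rows \eqref{rows} is CR. Take $\rho'$ strictly plurisubharmonic, and put $a^1=\rho'_{Z'}(H')$.

Let $N'-s$ be the constant dimension of the span of the rows. It is the same for both maps, and by Theorem~\ref{T:uc} we may assume that $s>0$. Choose $N'-s$ multi-indices $\alpha^i$, of length at most $k$, for which the rows $L^{\alpha^i}a^0$ are independent at $0$. After reordering the coordinates, their first $N'-s$ columns form an invertible matrix. For $\iota=0,1$, constant degeneracy gives a smooth $N'\times s$ matrix
\[
K^\iota=\begin{pmatrix}\Theta^\iota\\ I_s\end{pmatrix}
\qquad\text{with}\qquad(L^\alpha a^\iota)K^\iota=0\quad\text{for all }\alpha .
\]
Applying $L_j$ gives $(L^{\alpha^i}a^\iota)L_jK^\iota=0$, so $\Theta^\iota$ is CR. Thus $U=(X,\Theta)$, where $\Theta=\Theta^1-\Theta^0$, is a flat CR function. We have
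\begin{equation}\label{diff}
\big(L^\alpha(a^1-a^0)\big)K^0=-(L^\alpha a^1)(K^1-K^0).
\end{equation}

Take $\alpha=0$ in \eqref{diff}, expand $a^1-a^0$ in $X$ and $\bar X$, and conjugate. This shows that $\mathcal L(X,K^0_j)$ is a smooth linear combination of $\bar X$ and $\bar\Theta$. Here $K_j^0$ is the $j$th column of $K^0$, and $\mathcal L$ is the positive definite Hermitian form with matrix $\int_0^1\rho'_{Z'\bar Z'}(H+tX)\,dt$. By \eqref{La}, each $(L^{\alpha^i}a)X$ is a smooth linear combination of the $L^\alpha\bar X$, $|\alpha|\le k$.

These $N'$ equations can be solved for $X$. Indeed, a vector annihilated by the rows $L^{\alpha^i}a(0)$ lies in the span of the $K_j^0(0)$, and it is zero if it is also $\mathcal L$-orthogonal to them. Finally, \eqref{diff} with $\alpha=\alpha^i$ expresses $\Theta$ linearly through $X$ and the $L^\alpha\bar X$. Hence $U=\sum_{|\alpha|\le k}P_\alpha L^\alpha\bar U$ with smooth $P_\alpha$, and Proposition~\ref{P:uc} gives $U=0$. \qed

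\end{document}
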